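\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
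\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Periodic vortex rings]{Periodic vortex rings near closed geodesics in Riemannian three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider closed vortex filaments moving by binormal curvature in an oriented Riemannian three-manifold. Near every nondegenerate closed geodesic we find smooth time-periodic solutions. They are embedded, almost round rings of length $2\pi\eps$ which travel around the geodesic, and they exist for all $\eps$ in a set whose complement in $(0,r)$ has measure $O(r^{3/2})$. No symmetry is assumed. Consequently, for an open and dense set of metrics on any closed oriented three-manifold, the vortex filament equation has uncountably many nonstationary periodic orbits. The proof splits the equation into a perturbed geodesic flow on the frame bundle and a semilinear Schr\"odinger equation for the shape of the ring. The first is solved by inverting the Jacobi operator. The second has small divisors, caused by the Kelvin waves on the ring, and is solved by a contraction argument after a renormalization of their frequencies.
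\end{abstract}

\keywords{vortex filament equation, binormal flow, vortex rings, periodic solutions, closed geodesics, Jacobi operator, small divisors}
\subjclass[2020]{Primary 76B47; Secondary 35B10, 37K55, 53C22}

\maketitle

\section{Introduction}\label{sec:intro}

A thin vortex tube in an ideal fluid is expected to move, to leading order, in the direction of its binormal, with a speed proportional to its curvature. This law is due to Da Rios \cite{DaRios}. It is a standard example of an infinite-dimensional Hamiltonian system: the oriented unparametrized closed curves carry the symplectic form of Marsden and Weinstein \cite{MW}, and the Hamiltonian is the length. For its relation to the Gross--Pitaevskii equation we refer to del Pino, Juneman, Musso and Wei \cite{dPJMW}. The law makes sense in any oriented Riemannian three-manifold, where its equilibria are the closed geodesics. In this paper we ask whether it has other periodic orbits, and we show that it does as soon as one closed geodesic is nondegenerate.

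Let $(M,g)$ be a smooth oriented Riemannian three-manifold with Levi-Civita connection $\nabla$ and vector product $\times$. The vortex filament equation for a family of closed curves $\ga(t,\cdot)$ in $M$ is
\begin{equation}\label{VF}
 \pa_t\ga=\pa_s\ga\times\nabla_s\pa_s\ga,\qquad |\pa_s\ga|=1 .
\end{equation}
As the points of the phase space are unparametrized curves, a solution is \emph{periodic} with period $P>0$ if $\ga(t+P,s)=\ga(t,s+s_0)$ for some constant $s_0$ and all $t,s$.

In $\R^3$ the transformation of Hasimoto \cite{Hasimoto} turns \eqref{VF} into the cubic Schr\"odinger equation, and many explicit solutions are known, for instance the rigidly moving filaments of Kida \cite{Kida} and the finite-gap filaments studied by Calini and Ivey \cite{CI}. The transformation extends to spaces of constant curvature, see Koiso \cite{Koiso1} and Molitor \cite{Molitor}. If $M$ has a Killing field one may look for filaments that move by isometries. This leads to an ordinary differential equation, investigated by Barros, Cabrerizo, Fern\'andez and Romero \cite{BCFR} and by Song, Sun and Wang \cite{SSW}. For a general metric Koiso \cite{Koiso2} proved short-time existence and uniqueness. However, neither integrability nor a symmetry reduction is then available. As far as we know, the existence of nonstationary periodic solutions of \eqref{VF} has been open for metrics without local Killing fields. Small divisor methods have produced periodic motions in two related Euclidean problems, namely for nearly parallel filaments, by Craig, Garc\'ia-Azpeitia and Yang \cite{CGY}, and for leapfrogging axisymmetric Euler rings, by Garc\'ia, Hassainia and Hmidi \cite{GHH}.

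The two-dimensional counterpart of a small vortex ring is a close pair of opposite point vortices on a surface. Kimura \cite{Kimura} conjectured that such a pair follows a geodesic, and proofs were given by Boatto and Koiller \cite{BK}, Gustafsson \cite{Gustafsson}, and Drivas, Glukhovskiy and Khesin \cite{DGK}. The result closest to ours is due to Bartsch and Pistoia \cite{BP}. They proved that a nondegenerate closed geodesic on a surface is the limit of a smooth family of periodic vortex pairs.

For rings there is an obstacle which does not occur for pairs. A pair has only the degrees of freedom of the geodesic flow, whereas a ring of radius $\eps$ also carries infinitely many Kelvin waves, with frequencies
\[
 \eps^{-2}\Om_m,\qquad \Om_m=|m|\sqrt{m^2-1},\quad |m|\ge2 .
\]
When the ring runs around a closed geodesic, the ambient curvature acts on these waves as a periodic force with a frequency of order $\eps^{-1}$. The radii for which some harmonic of the force is in resonance with some Kelvin wave are dense. Hence the implicit function theorem does not apply.

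Our main result, Theorem~\ref{thm:main}, states that periodic rings nevertheless exist for most radii. If $\Ga$ is a nondegenerate closed geodesic of length $L$, then for all $\eps$ in a set of density one at $0$ there is a smooth periodic solution of \eqref{VF} of length $2\pi\eps$ and period $\eps L+O(\eps^3)$. Up to an error $O(\eps^2)$ it is a circle of radius $\eps$ which is centered on $\Ga$, orthogonal to $\Ga$, and transported parallel along $\Ga$. This solves the existence problem for an open and dense set of metrics on every closed oriented three-manifold, and for every metric of negative curvature on such a manifold; see Corollary~\ref{cor:generic}. We do not treat metrics all of whose closed geodesics are degenerate.

The proof uses several known ideas. We describe the ring in rescaled normal coordinates with a free center, as Ye \cite{Ye} did for small spheres, and we use Hasimoto's function as a coordinate for its shape. The equation for the center is solved with the technique of \cite{BP}, in which the Jacobi operator is augmented by scalar unknowns and mean value conditions. The separation of the resonant Fourier modes is the basic tool of Craig and Wayne \cite{CW} and Bourgain \cite{Bourgain}, and mode-by-mode corrections of the frequencies appear in the work of Gentile, Mastropietro and Procesi \cite{GMP}. Delort \cite{Delort} and Alazard and Shao \cite{AS} observed that a smoothing remainder can replace the Nash--Moser iteration. We prove the version of this principle that we need. It involves only regularity in time, and therefore applies to the nonlocal terms produced by the closedness of the filament.

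Section~\ref{sec:results} contains the precise statements, some comments and an outline of the argument. In Section~\ref{sec:prelim} we collect formulas for moving frames and for Hasimoto's function. In Section~\ref{sec:expansion} we introduce coordinates on the space of small rings and expand \eqref{VF} in them. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

We write $\TT=\R/2\pi\Z$, and $[h]$ for the mean value of a function $h$ on $\TT$. Smoothness of maps between Banach spaces is always understood over $\R$.

\section{Statement of results}\label{sec:results}

Let $\Ga:\R\to M$ be a unit-speed geodesic of period $L$. Choose parallel fields $E_1,E_2$ along $\Ga$ such that $(E_1,E_2,\Ga')$ is a positive orthonormal frame; they need not be periodic. The Fermi coordinates along $\Ga$ are
\[
 \Phi(x,y_1,y_2):=\exp_{\Ga(x)}\big(y_1E_1(x)+y_2E_2(x)\big).
\]
With the convention $R(X,Y)=\nabla_X\nabla_Y-\nabla_Y\nabla_X-\nabla_{[X,Y]}$ for the curvature tensor, the Jacobi operator is
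\[
 \cJ_\Ga Y:=-\nabla_x^2Y-R(Y,\Ga')\Ga' .
\]
It acts on $L$-periodic normal fields along $\Ga$, and $\Ga$ is called \emph{nondegenerate} if its kernel is trivial.

\begin{Thm}\label{thm:main}
Let $\Ga$ be a nondegenerate closed geodesic of length $L$ in a smooth oriented Riemannian three-manifold $(M,g)$. There exist $\eps_0,C>0$ and a Borel set $\cE\subset(0,\eps_0]$ with
\begin{equation}\label{eq:measure}
 \big|(0,r)\setminus\cE\big|\le Cr^{3/2}\qquad\text{for }0<r\le\eps_0,
\end{equation}
such that for every $\eps\in\cE$ equation \eqref{VF} has a smooth periodic solution $\ga^\eps:\R\times(\R/2\pi\eps\Z)\to M$ consisting of embedded curves. Its period $P_\eps$ and its curvature satisfy
\begin{equation}\label{eq:period}
 |P_\eps-\eps L|\le C\eps^3,\qquad \Big|\,|\nabla_s\pa_s\ga^\eps|-\frac1\eps\Big|\le C\eps,
\end{equation}
and for $0\le t\le P_\eps$ and $\si\in\TT$ one has
\begin{equation}\label{eq:position}
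 d_g\Big(\ga^\eps(t,\eps\si),\ \Phi\big(Lt/P_\eps,\ \eps\cos\si,\ \eps\sin\si\big)\Big)\le C\eps^2 .
\end{equation}
\end{Thm}

\begin{Cor}\label{cor:generic}
Let $M$ be a closed oriented three-manifold. There is an open and dense set of metrics on $M$, in the $C^\infty$ topology, for which \eqref{VF} has uncountably many geometrically distinct, nonstationary, smooth and embedded periodic solutions. This set contains all metrics of negative sectional curvature.
\end{Cor}

\begin{proof}
Consider the set of metrics that have a nondegenerate closed geodesic. It is open by the implicit function theorem. Every metric on $M$ has a closed geodesic \cite{LF}, and the metrics all of whose closed geodesics are nondegenerate are dense \cite{Abraham,Anosov}. Hence the set is dense. In negative curvature $\cJ_\Ga$ is positive definite. Finally, the solutions $\ga^\eps$ have different lengths, and they are not stationary because their curvature does not vanish.
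\end{proof}

\begin{Rem}
a) Theorem~\ref{thm:main} is local near $\Ga$, so $M$ need not be complete. The geodesic may have self-intersections, and it may be elliptic or hyperbolic.

b) The shift $s_0$ in the definition of periodicity cannot be omitted in general. Comparing \eqref{eq:position} at $t=0$ and $t=P_\eps$ shows that $s_0/\eps$ converges, modulo $2\pi$, to the angle of the normal holonomy of $\Ga$.

c) Property \eqref{eq:measure} is preserved under finite intersections. A closed manifold of negative curvature has infinitely many geometrically distinct closed geodesics. On such a manifold, for any given $N$, the lengths which carry at least $N$ distinct periodic filaments therefore have density one at $0$.

d) The radii that we exclude are those close to a resonance with a Kelvin wave. We do not claim that there are no periodic rings for these radii, nor that the exponent in \eqref{eq:measure} is optimal. On the round sphere and on flat tori, where the closed geodesics are degenerate, round periodic rings exist for all small radii.

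e) It would be interesting to know whether Corollary~\ref{cor:generic} holds for every metric. Nondegeneracy enters our proof twice. It is used to solve the equation for the center of the ring. It also makes the shift $s_0$, which appears in the small divisors, a Lipschitz function of the parameter. A variational argument might replace the first use, but we do not know how to replace the second.
\end{Rem}

\noindent\textit{Strategy of the proof of Theorem~\ref{thm:main}.}
An almost round ring of length $2\pi\eps$ is determined by an orthonormal frame $f$, which records its center and orientation, and by the Fourier modes $|m|\ge2$ of its Hasimoto function, which we call $q$. In these coordinates \eqref{VF} becomes semilinear. The frame follows the geodesic flow up to a small error, and $q$ solves a Schr\"odinger equation with a forcing of order $\eps^2$.

We prescribe the rescaled period $2\pi\tau$, where $\tau\approx1/\eps$, and a number $\be$ which measures the shift of the arc length. The equation for $f$ is solved first. It determines $\eps$ and a value $\hat\be$ of the shift for which the frame closes up. There remains an equation for the shape, with the divisors $n+\tau\Om_m-\be m$. After eliminating the modes whose divisors are not small, we are left with modes whose time frequencies $n$ are far apart. On these the nonlinearity is diagonal up to a remainder which gains a factor $m^{-2}$. We put the diagonal part into the divisors, cut these off at size $|m|^{-3/2}$, and solve the modified equation for all $(\tau,\be)$ by the contraction principle. Then we solve $\hat\be=\be$ and show that the cut-off is inactive for most $\tau$.

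\section{Preliminaries}\label{sec:prelim}

Let $\cP$ be the bundle of orientation-preserving isometries $f:\R^3\to T_xM$, where $x$ ranges over a relatively compact open neighborhood of $\Ga$. For a path $f(t)$ over $x(t)$ we define $\Theta(\dot f)=(v,\om)\in\R^3\times\R^3$ by
\[
 \dot x=fv,\qquad \nabla_t(fa)=f(\om\times a)\quad\text{for all }a\in\R^3 .
\]
Thus $\Theta$ identifies each tangent space of $\cP$ with $\R^6$. Suppose that $f$ depends on two parameters, with $\Theta(\pa_tf)=(v,\om)$ and $\Theta(\pa_sf)=(\xi,\zeta)$. The identities $\nabla_s\pa_tx=\nabla_t\pa_sx$ and $\nabla_s\nabla_t-\nabla_t\nabla_s=R(\pa_sx,\pa_tx)$ give
\begin{equation}\label{eq:structure}
 \pa_sv=\pa_t\xi+\om\times\xi-\zeta\times v,\qquad
 \pa_s\om=\pa_t\zeta+\om\times\zeta+K_f(\xi,v),
\end{equation}
where $K_f$ is defined by $f\big(K_f(\xi,v)\times a\big)=R(f\xi,fv)fa$.

A frame $f$ defines normal coordinates $\Xi_f(a)=\exp(fa)$, in which the metric has a matrix $g^f(a)=I+O(|a|^2)$. If $\Theta(\dot f)=(v,\om)$, then
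\begin{equation}\label{eq:moving}
 \frac{d}{dt}\Xi_{f}(a)=d\Xi_f(a)\big(v+\om\times a+S_f(a)v\big),\qquad S_f(a)=O(|a|^2),
\end{equation}
with a matrix $S_f(a)$ that is smooth in $(f,a)$. This is clear for $v=0$. For $\om=0$ the left-hand side is the value at $1$ of the Jacobi field along $s\mapsto\Xi_f(sa)$ with initial data $(fv,0)$, and $d\Xi_f(a)v$ is the value of the one with initial data $(0,fv)$. Both differ from the parallel translate of $fv$ by $O(|a|^2|v|)$.

For small $\eps\in\R$ we give the ball $\{|y|<2\}\subset\R^3$ the standard orientation and the metric
\[
 g_{\eps,f}(y):=g^f(\eps y).
\]
It is smooth in $(\eps,f,y)$ and Euclidean for $\eps=0$. For $\eps>0$ the map $y\mapsto\Xi_f(\eps y)$ is an orientation-preserving isometry from $g_{\eps,f}$ to $\eps^{-2}g$. The substitution of $(\eps^2t,\eps\si)$ for $(t,s)$ transforms \eqref{VF} into the same equation for the metric $\eps^{-2}g$.

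Next let $\ga:\TT\to M$ be a unit-speed curve for some metric, with parameter $\si$. We put $T=\pa_\si\ga$, $k=\nabla_\si T$ and $J=T\times\cdot\,$, and we regard the normal bundle as a complex line bundle with $i=J$. A \emph{Hasimoto frame} is a periodic unit normal field $\nu$ such that
\[
 \al:=\langle\nabla_\si\nu,J\nu\rangle\ \text{ is constant},\qquad k=\psi\nu\ \text{ with }[\psi]\in(0,\infty).
\]
We define $\cR_1:\TT\to\CC$ and $\cR_0,\cR_2:\TT\to\R$ by
\[
 \cR_1\nu=R(Jk,T)T,\quad \cR_0=\langle R(T,Jk)\nu,J\nu\rangle,\quad \pa_\si\cR_2=\cR_0-[\cR_0],\quad[\cR_2]=0 .
\]
The following lemma is Hasimoto's computation with the curvature terms retained.

\begin{Lem}\label{lem:Hasimoto}
Let $t\mapsto(\ga,\nu)\in H^4\times H^2$ be a smooth path of unit-speed curves with Hasimoto frames. Suppose that $\pa_t\ga=Jk+bT$ at some time, where $b\in\R$. Then at this time
\begin{equation}\label{eq:NLS}
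 \pa_t\psi=i\pa_\si^2\psi+(b-2\al)\pa_\si\psi+i\big(\tfrac12|\psi|^2-\cR_2-c\big)\psi+\cR_1,
\end{equation}
where $c=[\psi]^{-1}\big(\re[(\tfrac12|\psi|^2-\cR_2)\psi]+\im[\cR_1]\big)$.
\end{Lem}

\begin{proof}
We have $\nabla_tT=\nabla_\si(Jk+bT)=p\nu$ with $p=i(\pa_\si+i\al)\psi+b\psi$. Put $A=\langle\nabla_t\nu,J\nu\rangle$. The normal part of $\nabla_tk=\nabla_\si\nabla_tT+R(\pa_t\ga,T)T$ is
\[
 (\pa_t+iA)\psi=(\pa_\si+i\al)p+\cR_1 .
\]
Moreover
\[
 \pa_\si A-\pa_t\al=\cR_0+\langle\nabla_t\nu,\nabla_\si(J\nu)\rangle-\langle\nabla_\si\nu,\nabla_t(J\nu)\rangle
 =\cR_0+\im(\bar p\psi)=\cR_0-\tfrac12\pa_\si|\psi|^2 .
\]
Since $\pa_t\al$ does not depend on $\si$, neither does $A+\frac12|\psi|^2-\cR_2$. This gives \eqref{eq:NLS} with a real constant $c$, whose value follows from $\im[\pa_t\psi]=0$.
\end{proof}

\section{Expansion of the equation near a small circle}\label{sec:expansion}

Let $y_\circ(\si)=(\cos\si,\sin\si,0)$, with Frenet frame $T_\circ=y_\circ'$, $N_\circ=-y_\circ$, $e_3$. For $h:\TT\to\R^3$ set
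\[
 \ell(h):=\big([h],\,[y_\circ\times h]\big)\in\R^6 .
\]
From now on $\times$ is the Euclidean product, and the Riemannian one occurs only through $J$. Note that $\ell(y_\circ)=0$ and
\begin{equation}\label{eq:ell}
 \ell(v+\om\times y_\circ)=\big(v,(\tfrac12\om_1,\tfrac12\om_2,\om_3)\big).
\end{equation}
Let $\Pi$ be the projection onto the Fourier modes $e^{im\si}$ with $|m|\ge2$, and let
\[
 H:=\Pi H^2(\TT,\CC).
\]

Let $y\in H^4(\TT,\R^3)$ be close to $y_\circ$, let $\eps$ be small and $f\in\cP$. With respect to $g_{\eps,f}$ we form
\[
 T=\frac{y'}{|y'|},\qquad k=\frac{\nabla_\si T}{|y'|},\qquad \mathbf n=\frac k{|k|},\qquad
 \varpi=\langle\nabla_\si\mathbf n,J\mathbf n\rangle,\qquad \al=[\varpi].
\]
Let $\vartheta$ be the small primitive of $\varpi-\al$ for which $\psi:=|k|e^{i\vartheta}$ has positive mean value, and put $\nu=e^{-i\vartheta}\mathbf n$. If $|y'|=1$, this is a Hasimoto frame. Since $H^1(\TT)$ is an algebra on which smooth functions act smoothly, $\al\in\R$ and $k,\nu,\psi\in H^2$ are smooth functions of $(\eps,f,y)$.

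\begin{Lem}\label{lem:chart}
For $f\in\cP$ and small $\eps\in\R$, $q\in H$, the system
\begin{equation}\label{eq:chart}
 |y'|=1,\qquad \ell(y)=0,\qquad \Pi\psi=q
\end{equation}
has a unique solution $y=y(\eps,f,q)\in H^4$ near $y_\circ$, and it depends smoothly on $(\eps,f,q)$. For fixed $\eps$ the first two equations define near $\cP\times\{y_\circ\}$ a submanifold $\cM_\eps\subset\cP\times H^4$ with coordinates $(f,q)$. If $q\in H^4$, then $y\in H^6$.
\end{Lem}

\begin{proof}
We linearize at $\eps=0$, $y=y_\circ$ in the direction $aT_\circ+bN_\circ+he_3$. This gives
\begin{equation}\label{eq:linear}
\begin{gathered}
 \delta|y'|=a'-b,\qquad \delta T=(a+b')N_\circ+h'e_3,\\
 \delta k=-(a+b')T_\circ+(b''+b)N_\circ+h''e_3,\qquad \delta\varpi=h'''+h' .
\end{gathered}
\end{equation}
Hence $\delta\al=0$ and $\Pi\,\delta\psi=\Pi(\pa_\si^2+1)(b+ih)$. The map
\[
 (a,b,h)\mapsto\big(a'-b,\ \Pi(\pa_\si^2+1)(b+ih)\big)\in H^3\times H
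\]
is onto: the second component determines $\Pi b$ and $\Pi h$, and the first can then be prescribed by choosing $[b]$ and $a$. Its kernel is given by $\Pi b=\Pi h=0$ and $a'=b$. It has dimension six, and so it consists of the fields $v+\om\times y_\circ$. By \eqref{eq:ell} the linearization of \eqref{eq:chart} is an isomorphism from $H^4$ onto $H^3\times\R^6\times H$. The implicit function theorem gives the first two assertions.

If $q\in H^4$, then $\psi\in H^4$, because $\psi-q$ is a trigonometric polynomial. The equations $y'=T$, $\nabla_\si T=\psi\nu$ and $\nabla_\si\nu=-(\re\psi)T+\al J\nu$ then yield successively $\nu\in H^3$, $T\in H^4$, $\nu\in H^4$ and $T\in H^5$.
\end{proof}

All the quantities above are now smooth functions of $(\eps,f,q)$. By \eqref{eq:ell} we can define two more such functions $v,\om\in\R^3$ by the linear system
\begin{equation}\label{eq:v-omega}
 \ell\big(v+\om\times y+S_f(\eps y)v-Jk\big)=0 .
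\end{equation}
We also set $\tilde\om=\om+2\al e_3$ and, with the notation of Lemma~\ref{lem:Hasimoto} for the metric $g_{\eps,f}$,
\[
 \cL q:=i(\pa_\si^2q+\re q),\qquad
 N(\eps,f,q):=\Pi\Big(i\big(\tfrac12|\psi|^2-\cR_2-c\big)\psi+\cR_1\Big)-i\re q .
\]
The map $N$ is smooth with values in $H$, so it loses no derivatives.

\begin{Lem}\label{lem:system}
Let $\eps>0$ be small and $b_0\in\R$. Let $t\mapsto(f,q)\in\cP\times H$ be a smooth solution of
\begin{equation}\label{eq:system}
 \Theta(\dot f)=\big(\eps v,\ \tilde\om+b_0e_3\big),\qquad \dot q=\cL q+b_0\pa_\si q+N(\eps,f,q)
\end{equation}
such that $q(t)$ is small in $H$ and belongs to $H^4$ for every $t$. Then $\ga=\Xi_f\big(\eps y(\eps,f,q)\big)$ satisfies $\pa_t\ga=Jk+(b_0+2\al)T$ with respect to $\eps^{-2}g$.
\end{Lem}

\begin{proof}
Fix $t$ and put $b=b_0+2\al$. By \eqref{eq:moving} we have to show that $\dot y$ equals
\begin{equation}\label{eq:Y}
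 Y:=Jk+by'-v-(\om+be_3)\times y-S_f(\eps y)v .
\end{equation}
Lemma~\ref{lem:chart} gives $Y\in H^4$. Since $y_\circ'=e_3\times y_\circ$, an integration by parts shows that
\[
 \ell(y'-e_3\times y)=-\big(e_3\times[y],\ e_3\times[y_\circ\times y]\big)=0 .
\]
Together with \eqref{eq:v-omega} this gives $\ell(Y)=0$. The vector $(\dot f,Y)$ induces the variation $Jk+bT$ of $\ga$, which preserves the speed to first order because $\nabla_\si(Jk+bT)$ is normal. Therefore $(\dot f,Y)$ is tangent to $\cM_\eps$. Apply Lemma~\ref{lem:Hasimoto} to a path in $\cM_\eps$ with this tangent vector. The derivative of $\Pi\psi$ along it is $\cL q+b_0\pa_\si q+N=\dot q$. Thus the tangent vectors $(\dot f,Y)$ and $(\dot f,\dot y)$ have the same coordinates, and $Y=\dot y$.
\end{proof}

\begin{Lem}\label{lem:expansion}
There is a smooth map $N_2:\cP\to H$ such that, uniformly in $f$,
\begin{align*}
 v&=e_3+O(\eps^2+\|q\|^2), & |\om|+|\al|&=O(|\eps|^3+\|q\|^2),\\
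 N&=\eps^2N_2(f)+O(|\eps|^3+\|q\|^2), & \|y-y_\circ\|_{H^4}+\|\psi-1\|_{H^2}&=O(\eps^2+\|q\|).
\end{align*}
\end{Lem}

\begin{proof}
The variables $\eps$ and $f$ enter only through $g_{\eps,f}$ and $S_f(\eps\,\cdot)$, which equal $I+O(\eps^2)$ and $O(\eps^2)$. Hence each of the functions $X=y,\psi,v,\om,\al,N$ has an expansion
\[
 X(\eps,f,q)=X_0(q)+\eps^2X_2(f)+O(|\eps|^3+\eps^2\|q\|),
\]
and $2\eps^2\|q\|\le\eps^4+\|q\|^2$. At $\eps=0$, $q=0$ we have $y=y_\circ$, $\psi=1$, $c=\frac12$ and $Jk=e_3$. So $v=e_3$ there, and $\om,\al,N$ vanish.

We claim that $dX_0(0)=0$ for $X=v,\om,\al,N$. For $\al$ this was noted after \eqref{eq:linear}. For $N$ the derivative in the direction $q$ is $\Pi\big(i\re\delta\psi-i\,\delta c\big)-i\re q=0$. Next observe that $\ell$ annihilates every field whose components in the frame $(T_\circ,N_\circ,e_3)$ contain only modes $|m|\ge2$. The linearization of \eqref{eq:chart} is therefore solved by a field of this kind. By \eqref{eq:linear},
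\[
 \delta(Jk)=-h'T_\circ-h''N_\circ+(b''+b)e_3
\]
is of the same kind. Now \eqref{eq:v-omega} and \eqref{eq:ell} give $\delta v=\delta\om=0$.

It remains to show that $X_2=0$ for $X=\om,\al$. Let $q=0$. The map $-I$ is an orientation-reversing isometry from $g_{\eps,f}$ to $g_{-\eps,f}$. If $(\eps,y)$ is replaced by $(-\eps,-y(\cdot+\pi))$, then $\psi$, $\al$ and $Jk$ are replaced by $\bar\psi(\cdot+\pi)$, $-\al$ and $(Jk)(\cdot+\pi)$. Also $-y_\circ(\cdot+\pi)=y_\circ$, and the kernel of $\ell$ is invariant under the shift by $\pi$. By uniqueness the new curve is $y(-\eps,f,0)$, and \eqref{eq:v-omega} holds for it with $(v,-\om)$. Thus $\om(\eps,f,0)$ and $\al(\eps,f,0)$ are odd in $\eps$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The ansatz and the scaled equations}
The theorem is invariant under multiplication of $g$ by a constant, so we assume $L=2\pi$. The holonomy along $\Ga$ is a rotation about $\Ga'$. Hence there is $\be_0\in[2,3)$ such that the frame $f_0(\theta)$, obtained by rotating $(E_1,E_2,\Ga')(\theta)$ about $\Ga'$ through the angle $\be_0\theta$, is $2\pi$-periodic. It satisfies $\Theta(f_0')=(e_3,\be_0e_3)$.

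For a large parameter $\tau$ we substitute in \eqref{eq:system}
\[
 t=\tau\theta,\qquad \eps=\rho/\tau,\qquad b_0=\be/\tau,\qquad\text{and we put }\eta=\tau^{-1/2}.
\]
We then need a solution, $2\pi$-periodic in $\theta$ and with $\hat\be=\be$, of
\begin{align}
 \Theta(\pa_\theta f)&=\big(\rho v,\ \tau\tilde\om+\hat\be e_3\big),\label{eq:frame}\\
 \pa_\theta q&=\tau\cL q+\be\pa_\si q+\tau N .\label{eq:shape}
\end{align}
For the moment $\rho$ and $\hat\be$ are unknowns, while $\tau$ and $\be$ are given.

Define a real-linear isomorphism $B$ of $H$ by
\[
 B^{-1}q=(1+\pa_\si^{-2})^{1/2}\re q+i\im q .
\]
It commutes with $\pa_\si$, and $B^{-1}\cL B=-i\Om$, where $\Om$ is the Fourier multiplier with symbol $\Om_m=|m|\sqrt{m^2-1}$. In particular
\[
 q_0(\theta):=-\cL^{-1}N_2\big(f_0(\theta)\big)
\]
is a smooth periodic function with values in $H\cap H^4$. For small $z\in\R^6$ let $\Psi(\theta,z)$ be the image of $f_0(\theta)$ under the time-one map of the vector field $\Theta^{-1}z$. Our ansatz is
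\begin{equation}\label{eq:ansatz}
 f=\Psi\big(\theta,z(\theta)\big),\qquad q=\eta^4q_0+\eta^3Bu,
\end{equation}
where $u\in H^1(\TT,H)$ and $z=(\xi,\zeta)\in H^2(\TT,\R^6)$ satisfies
\begin{equation}\label{eq:phase}
 [\xi_3]=[\zeta_3]=0 .
\end{equation}

We keep track of regularity in $\theta$ by means of the translations $u^\vp(\theta)=u(\theta+\vp)$, which act trivially on scalar parameters. Let $G$ be a map between Sobolev spaces of functions of $\theta$, possibly depending on scalar parameters, defined on a ball around a translation invariant point. We call $G$ \emph{admissible} if
\[
 (\vp,u)\mapsto G^\vp(u):=\big(G(u^{-\vp})\big)^\vp
\]
is smooth. Since $G(u)^\vp=G^\vp(u^\vp)$, the $\theta$-derivatives of $G(u)$ can then be computed by the chain rule. In particular $G(u)$ is smooth in $\theta$ if $u$ is.

If $h$ is smooth, the superposition operator $u\mapsto h(\cdot,u(\cdot))$ between Hilbert space valued $H^1$ spaces is admissible. Indeed, its conjugate is superposition by $h(\cdot+\vp,\cdot)$, superposition is smooth on continuous functions, and $\pa_\theta(h(\theta,u))$ is affine in $\pa_\theta u$. Compositions of admissible maps are admissible. If an admissible map depends on $\eta$ near $0$ and is $O(\eta^l)$, then by Taylor's formula with integral remainder it is $\eta^l$ times an admissible map.

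\subsection{The linear operator of the frame equation}
Put $\cD=\pa_\theta+\be_0e_3\times\cdot\,$, so that $f_0\cD\xi=\nabla_\theta(f_0\xi)$. Consider the map
\begin{equation}\label{eq:limit-map}
 (z,\rho,\hat\be)\mapsto\Big(\Theta\big(\tfrac{d}{d\theta}\Psi(\theta,z)\big)-(\rho e_3,\hat\be e_3),\ [\xi_3],\ [\zeta_3]\Big)
\end{equation}
from $H^2(\TT,\R^6)\times\R^2$ to $H^1(\TT,\R^6)\times\R^2$. It is admissible and vanishes at $(0,1,\be_0)$. By \eqref{eq:structure} its derivative at this point is
\[
 \cA(\xi,\zeta,\rho_1,\be_1)=\big(\cD\xi-\zeta\times e_3-\rho_1e_3,\ \ \cD\zeta+K_{f_0}(\xi,e_3)-\be_1e_3,\ \ [\xi_3],\ [\zeta_3]\big).
\]

\begin{Prop}\label{prop:A}
If $\Ga$ is nondegenerate, then $\cA$ is an isomorphism.
\end{Prop}

\begin{proof}
Up to a compact operator $\cA$ is $\pa_\theta\oplus I_{\R^2}$, so it is Fredholm of index zero. Let $(\xi,\zeta,\rho_1,\be_1)$ be in the kernel. The third component of the first equation is $\xi_3'=\rho_1$, whence $\rho_1=0$ and $\xi_3=0$. Next
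\[
 \cD^2\xi=(\cD\zeta)\times e_3=-K_{f_0}(\xi,e_3)\times e_3,
\]
which says that $\cJ_\Ga(f_0\xi)=0$. Therefore $\xi=0$ and $\zeta=\zeta_3e_3$. The second equation now reads $\zeta_3'=\be_1$, so $\be_1=0$ and $\zeta=0$.
\end{proof}

\begin{Prop}\label{prop:reduction}
There are admissible maps $Z(\eta,u)$ and $F(\eta,\be,u)$, defined near $\eta=0$, $\be=\be_0$, $u=0$, with the following properties. Equations \eqref{eq:frame} and \eqref{eq:phase} are solved by
\begin{equation}\label{eq:Z}
 (z,\rho,\hat\be)=(0,1,\be_0)+\eta^4Z(\eta,u).
\end{equation}
The map $F$ takes values in $H^1(\TT,H)$, and with the choice \eqref{eq:Z} equation \eqref{eq:shape} is equivalent to
\begin{equation}\label{eq:u}
 Du=\eta F(\eta,\be,u),\qquad D:=-i\pa_\theta+\tau\Om+i\be\pa_\si .
\end{equation}
\end{Prop}

\begin{proof}
In \eqref{eq:ansatz} we have $\eps=O(\eta^2)$ and $q=O(\eta^3)$. Lemma~\ref{lem:expansion} gives $v-e_3=O(\eta^4)$ and $\tilde\om=O(\eta^6)$. So \eqref{eq:frame} and \eqref{eq:phase} state that the map \eqref{eq:limit-map} equals $\eta^4$ times an admissible map of $(\eta,z,\rho,u)$. By Proposition~\ref{prop:A} and the implicit function theorem there is a unique solution near $(0,1,\be_0)$, and it differs from this point by $O(\eta^4)$. The conjugate of the solution map solves the conjugate equation. The latter is smooth in $\vp$ and has an invertible linearization. Hence the solution map is admissible, and \eqref{eq:Z} follows.

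Inserting \eqref{eq:ansatz} into \eqref{eq:shape} we obtain
\[
 iDu=\eta^{-5}B^{-1}\big(N-\eta^4N_2(f_0)\big)-\eta B^{-1}(\pa_\theta q_0-\be\pa_\si q_0).
\]
By Lemma~\ref{lem:expansion} and \eqref{eq:Z} the admissible map $N-\eta^4N_2(f_0)$ is $O(\eta^6)$. This proves \eqref{eq:u}.
\end{proof}

\subsection{Bounds for the nonresonant modes}
Let $E^s=H^{s+1}(\TT,H)$ for $s=0,1,2,\dots$ For $j=(n,m)\in\Z^2$ with $|m|\ge2$ let $\mathbf e_j$ be the function $e^{i(n\theta+m\si)}$, normalized in $E^0$. We write
\[
 u=\sum_ju_j\mathbf e_j,\qquad \|u\|_s^2=\sum_j\langle n\rangle^{2s}|u_j|^2,\qquad\langle n\rangle=(1+n^2)^{1/2},
\]
and we denote a Fourier multiplier such as $m^2$ by its symbol. A function $u$ lies in $E^s$ if and only if $\vp\mapsto u^\vp\in E^0$ is of class $C^s$. The operator $D$ has the symbol
\[
 D_j=n+\tau\Om_m-\be m .
\]

Fix $r_0\in(0,1)$ so small that $F^\vp$, $Z^\vp$ and their derivatives up to order five are bounded for $\vp\in\TT$ and $|\eta|,|\be-\be_0|,\|u\|_0<20r_0$. For a large number $\tau_*$ we put $\eta_*=\tau_*^{-1/2}$ and let the parameters vary in
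\[
 \la=(\tau,\be)\in\Lambda:=[\tau_*,4\tau_*]\times[\be_0-r_0,\be_0+r_0].
\]
In what follows $C$ denotes constants that are independent of $\tau_*$, $\la$ and $j$. On $\Lambda$ we have
\begin{equation}\label{eq:symbol}
 \tfrac34\tau_*m^2\le\tau\Om_m-\be m\le\tfrac92\tau_*m^2,\qquad |\nabla_\la D_j|\le2m^2 .
\end{equation}

Choose a smooth function $\chi:\R\to[0,1]$ which equals $1$ on $[-\frac18,\frac18]$ and vanishes outside $[-\frac14,\frac14]$, and set
\[
 Q_\la:=\big(D+i\chi(D)\big)^{-1}.
\]
This operator has norm at most $8$ on every $E^s$. The derivative of $x\mapsto(x+i\chi(x))^{-1}$ is $O(\langle x\rangle^{-2})$, and $\tau_*m^2\le2(|D_j|+|n|)$ by \eqref{eq:symbol}. Hence
\begin{equation}\label{eq:Q-Lip}
 \|(Q_\la-Q_{\la'})h\|_s\le C\tau_*^{-1}|\la-\la'|\,\|h\|_{s+1}.
\end{equation}

For $\|w\|_0<2r_0$ and large $\tau_*$ the contraction principle gives a unique solution $u=U_\la(w)$, with $\|u\|_0\le17r_0$, of
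\begin{equation}\label{eq:range}
 u=Q_\la\big(\eta F(\eta,\be,u)+iw\big).
\end{equation}
It satisfies $\|u\|_0\le C(\eta_*+\|w\|_0)$. We set
\[
 G_\la(w):=\eta F\big(\eta,\be,U_\la(w)\big).
\]
As $Q_\la$ commutes with translations, $U_\la^\vp$ solves \eqref{eq:range} with $F^\vp$ in place of $F$. So $U_\la$ and $G_\la$ are admissible. Implicit differentiation shows that the derivatives of $U_\la^\vp$ and $\eta_*^{-1}G_\la^\vp$ with respect to $(\vp,w)$, up to order five, are bounded by $C$.

To solve \eqref{eq:u} it suffices to find $w$ with
\begin{equation}\label{eq:w}
 Dw=\chi(D)G_\la(w).
\end{equation}
Indeed, for $u=U_\la(w)$ equations \eqref{eq:range} and \eqref{eq:w} give $(D+i\chi(D))\chi(D)u=(D+i\chi(D))w$. Then $w=\chi(D)u$, and \eqref{eq:range} becomes \eqref{eq:u}.

The derivative $A=dG_\la(w)$ is only real-linear. We split it into a complex-linear part $A^+$ and an antilinear part $A^-$, where $A^\pm h=\frac12(Ah\mp iA(ih))$. The diagonal entries of $A^+$,
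\[
 \mu_j(\la,w):=(A^+\mathbf e_j)_j,
\]
will be the corrections to the frequencies. Let $\cB=\{w\in E^4:\|w\|_4\le r_0\}$.

\begin{Lem}\label{lem:range}
For $\la,\la'\in\Lambda$ and $w,w'\in\cB$ the following estimates hold:
\begin{align}
 \|G_\la(w)\|_4+|\mu_j(\la,w)|&\le C\eta_*,\label{eq:a}\\
 \|U_\la(w)-U_{\la'}(w')\|_0&\le C\big(|\la-\la'|+\|w-w'\|_0\big),\label{eq:b}\\
 \|G_\la(w)-G_{\la'}(w')\|_1&\le C\eta_*\big(|\la-\la'|+\|w-w'\|_1\big),\label{eq:c}\\
 |\mu_j(\la,w)-\mu_j(\la',w')|&\le C\eta_*\big((1+|n|/\tau_*)|\la-\la'|+\|w-w'\|_0\big).\label{eq:d}
\end{align}
\end{Lem}

\begin{proof}
Write $u=U_\la(w)$ and $G=G_\la(w)$, and let a prime refer to $(\la',w')$. Differentiating $U_\la^\vp(w^\vp)$ and $G_\la^\vp(w^\vp)$ four times in $\vp$ gives $\|u\|_4\le C$ and $\|G\|_4\le C\eta_*$. Since $|\mu_j|\le\|A\|$, we obtain \eqref{eq:a}.

The formula $\pa_\theta(F(u))=\pa_\vp F^\vp(u)|_{\vp=0}+dF(u)\pa_\theta u$ shows that, for $s=0,1$,
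\[
 \|G-G'\|_s\le C\eta_*\big(|\la-\la'|+\|u-u'\|_s\big),
\]
and that $dF(u)$ has norm at most $C$ on $E^s$. We insert this and \eqref{eq:Q-Lip} into
\[
 u-u'=(Q_\la-Q_{\la'})(G+iw)+Q_{\la'}\big(G-G'+i(w-w')\big)
\]
and absorb the term $C\eta_*\|u-u'\|_s$. This proves \eqref{eq:b} and \eqref{eq:c}.

Finally, $Ah=\eta\,dF(u)V$, where $V=Q_\la(\eta\,dF(u)V+ih)$. The Neumann series gives $\|V\|_s\le C\|h\|_s$ for $s=0,1$. Subtracting the equations for $V$ and $V'$ as before, we find
\[
 \|(A-A')h\|_0\le C\eta_*\Big(\tau_*^{-1}|\la-\la'|\,\|h\|_1+\big(|\la-\la'|+\|w-w'\|_0\big)\|h\|_0\Big).
\]
Taking $h=\mathbf e_j$ and $h=i\mathbf e_j$ yields \eqref{eq:d}.
\end{proof}

\subsection{The modified system for the resonant modes}
Let $\cS_\la=\{j:|D_j|\le\frac13\}$, let $\pi_\la$ be the projection onto these modes, and put $\cB_\la=\pi_\la\cB$. For each $m$ there is at most one $n$ with $(n,m)\in\cS_\la$, and by \eqref{eq:symbol} it satisfies
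\begin{equation}\label{eq:n-m}
 \tfrac12\tau_*m^2\le-n\le5\tau_*m^2 .
\end{equation}
Any two modes $j,j'\in\cS_\la$ are separated in the sense that
\begin{equation}\label{eq:separation}
 |n+n'|\ge\max\{|m|,|m'|\},\qquad\text{and}\qquad |n-n'|\ge\max\{|m|,|m'|\}\ \text{ if }j\ne j' .
\end{equation}
The first inequality follows from \eqref{eq:n-m}. If $m'=-m$, then $|n-n'|\ge2\be|m|-\frac23\ge|m|$ because $\be\ge1$. If $|m|>|m'|$, then $m^2-1<\Om_m<m^2$ implies $\Om_m-\Om_{m'}\ge2|m|-2\ge|m|$, and so $|n-n'|\ge(\tau-2\be)|m|-\frac23\ge|m|$.

We remove the diagonal part from $G_\la$ by setting
\[
 W_\la(w)_j:=G_\la(w)_j-\mu_j(\la,w)w_j .
\]
The next lemma says that this remainder is smoothing on the resonant modes. Its proof is postponed to the end of the paper.

\begin{Lem}\label{lem:smoothing}
For $w,w'\in\cB_\la$ one has
\begin{align}
 \|m^2\pi_\la W_\la(w)\|_4&\le C\eta_*,\label{eq:smooth1}\\
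 \big\|m^2\pi_\la\big(W_\la(w)-W_\la(w')\big)\big\|_0&\le C\eta_*\|w-w'\|_0 .\label{eq:smooth2}
\end{align}
Let $s\ge5$, and let $\cK\subset\cB_\la\cap E^s$ be bounded in $E^{s-1}$ and relatively compact in $E^0$. Then there is $C'=C'(s,\la,\cK)$ with
\begin{equation}\label{eq:smooth3}
 \|m^2\pi_\la W_\la(w)\|_s\le C'(1+\|w\|_s)\qquad\text{for }w\in\cK .
\end{equation}
\end{Lem}

In terms of the renormalized divisors
\[
 \Delta_j(\la,w):=D_j-\chi(D_j)\mu_j(\la,w)
\]
equation \eqref{eq:w} reads $\Delta_jw_j=\chi(D_j)W_\la(w)_j$. Let $\kappa\ge1$ be a constant to be chosen, and set
\[
 d_m:=\kappa\eta_*|m|^{-3/2},\qquad \iota_m(x):=\frac{\bar x}{\max\{|x|,d_m\}^2}\quad(x\in\CC).
\]
The function $\iota_m$ is bounded by $d_m^{-1}$, has Lipschitz constant $d_m^{-2}$, and equals $1/x$ for $|x|\ge d_m$. The modified system is $w=\cT_\la(w)$, where
\[
 \cT_\la(w)_j:=\chi(D_j)\,\iota_m\big(\Delta_j(\la,w)\big)\,W_\la(w)_j .
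\]
A fixed point of $\cT_\la$ solves \eqref{eq:w} provided that
\begin{equation}\label{eq:Melnikov}
 |\Delta_j(\la,w)|\ge d_m\qquad\text{for all }j .
\end{equation}

\begin{Prop}\label{prop:fixed}
There is $\kappa$ such that, for all large $\tau_*$ and all $\la\in\Lambda$, the map $\cT_\la$ has a unique fixed point $w_\la\in\cB_\la$. It belongs to $E^s$ for every $s$, and $\|w_\la-w_{\la'}\|_0\le C|\la-\la'|$.
\end{Prop}

\begin{proof}
\emph{Step 1: Existence.} The set $\cB_\la$ is closed in $E^0$. For $w,w'\in\cB_\la$, Lemma~\ref{lem:smoothing} and \eqref{eq:d} give $\|\cT_\la(w)\|_4\le C/\kappa$ and
\[
 \|\cT_\la(w)-\cT_\la(w')\|_0\le\Big(\frac{C}{\kappa}+\frac{C\eta_*}{\kappa^2\eta_*^2}\big\||m|^3\pi_\la W_\la(w)\big\|_0\Big)\|w-w'\|_0\le\frac C\kappa\|w-w'\|_0 .
\]
The constants do not depend on $\kappa$. We fix $\kappa$ so that $\cT_\la$ maps $\cB_\la$ into itself with Lipschitz constant $\frac12$ for the norm of $E^0$.

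\emph{Step 2: Regularity.} The iterates $w^l=\cT_\la^l(0)$ converge to $w_\la$ in $E^0$, so they form a relatively compact set there. Suppose that they are bounded in $E^{s-1}$, where $s\ge5$. Applying \eqref{eq:smooth3} to one iterate at a time shows that all of them lie in $E^s$. By \eqref{eq:n-m},
\[
 \|\pi_\la W_\la(w^l)\|_s\le C\tau_*\|m^2\pi_\la W_\la(w^l)\|_{s-1},
\]
and the right-hand side is bounded in $l$ by \eqref{eq:smooth1} or \eqref{eq:smooth3}. H\"older's inequality and \eqref{eq:smooth3} now give
\[
 \|w^{l+1}\|_s\le\frac1{\kappa\eta_*}\|m^2\pi_\la W_\la(w^l)\|_s^{3/4}\|\pi_\la W_\la(w^l)\|_s^{1/4}\le C''\big(1+\|w^l\|_s\big)^{3/4},
\]
with $C''$ independent of $l$. Hence the iterates are bounded in $E^s$. By induction $w_\la\in E^s$ for all $s$.

\emph{Step 3: Dependence on $\la$.} We first show that
\begin{equation}\label{eq:crude}
 \|\cT_\la(w)-\cT_{\la'}(w')\|_0\le C\delta,\qquad \delta:=|\la-\la'|+\|w-w'\|_1,
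\end{equation}
for arbitrary $w,w'\in\cB$. Only the modes $j\in\cS_\la\cup\cS_{\la'}$ contribute, and they satisfy \eqref{eq:n-m}. For these modes \eqref{eq:symbol} and Lemma~\ref{lem:range} give
\[
 |\chi(D_j)-\chi(D_j')|+|\Delta_j-\Delta_j'|\le Cm^2\delta .
\]
They also show that the restrictions $W,W'$ of $W_\la(w),W_{\la'}(w')$ to these modes satisfy $\|W\|_4\le C$ and $\|W-W'\|_1\le C\delta$. Since $d_m^{-1}\le C\langle n\rangle$ by \eqref{eq:n-m}, we get
\[
 |\cT_\la(w)_j-\cT_{\la'}(w')_j|\le C\delta\langle n\rangle^3|W_j|+C\langle n\rangle|W_j-W'_j|,
\]
and \eqref{eq:crude} follows.

Now let $w'=w_{\la'}$. If $w'_j\ne0$, then $|D'_j|\le\frac14$. If in addition $j\notin\cS_\la$, then
\[
 \tfrac1{12}\le|D_j-D_j'|\le2m^2|\la-\la'|\le\langle n\rangle|\la-\la'| .
\]
Consequently $\|w'-\pi_\la w'\|_1\le12|\la-\la'|\,\|w'\|_2$. By Step~1,
\[
 \tfrac12\|w_\la-\pi_\la w'\|_0\le\|\cT_\la(\pi_\la w')-\cT_{\la'}(w')\|_0+\|w'-\pi_\la w'\|_0,
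\]
and by \eqref{eq:crude} the right-hand side is at most $C|\la-\la'|$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $u_\la=U_\la(w_\la)$. This function is smooth in $\theta$ because $U_\la$ is admissible. By \eqref{eq:b} and Proposition~\ref{prop:fixed} the map $\la\mapsto u_\la\in E^0$ has Lipschitz constant $C$. By \eqref{eq:n-m} we have $\|w_\la\|_0\le C\tau_*^{-4}$, and hence
\begin{equation}\label{eq:u-small}
 \|u_\la\|_0\le C\eta_* .
\end{equation}

\emph{Step 1: Choice of $\be$.} Inserting $u_\la$ into \eqref{eq:Z} gives functions $\rho(\la)$ and $\hat\be(\la)$. Both $\rho-1$ and $\hat\be-\be_0$ are bounded by $C\tau_*^{-2}$ and have Lipschitz constant at most $C\tau_*^{-2}$. So for each $\tau\in[\tau_*,4\tau_*]$ the equation $\hat\be(\tau,\be)=\be$ has a unique solution $\be(\tau)$, whose Lipschitz constant is at most $C\tau_*^{-2}$. From now on $\la=(\tau,\be(\tau))$ and $w=w_\la$, so that all quantities are functions of $\tau$.

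\emph{Step 2: The excluded set.} Suppose that $|\Delta_j(\tau)|<d_m$ for some $\tau$. For large $\tau_*$ it follows from \eqref{eq:a} that $|D_j|\le\frac13$, so $j$ satisfies \eqref{eq:n-m}. For a given $m$ this leaves at most $5\tau_*m^2$ values of $n$. For each of them the last two terms of
\[
 \Delta_j(\tau)=n+\tau\Om_m-\be(\tau)m-\chi(D_j)\mu_j
\]
have Lipschitz constant at most $C\eta_*m^2$ on $[\tau_*,4\tau_*]$, by \eqref{eq:symbol}, \eqref{eq:a}, \eqref{eq:d} and Proposition~\ref{prop:fixed}. As $\Om_m\ge\frac34m^2$, we obtain $|\Delta_j(\tau)-\Delta_j(\tau')|\ge\frac12m^2|\tau-\tau'|$. The set where $|\Delta_j|<d_m$ thus has measure at most $4d_m/m^2$. Therefore \eqref{eq:Melnikov} holds on a compact subset of $[\tau_*,4\tau_*]$ whose complement has measure at most
\[
 \sum_{|m|\ge2}5\tau_*m^2\cdot\frac{4d_m}{m^2}\le C\tau_*^{1/2}.
\]
We call the values of $\tau$ in this compact set good.

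The function $\eps(\tau)=\rho/\tau$ has Lipschitz constant at most $C\tau_*^{-2}$, and its range contains the interval $[\frac1{3\tau_*},\frac2{3\tau_*}]$. The points of this interval which are not of the form $\eps(\tau)$ with a good $\tau$ hence have measure at most $C\tau_*^{-3/2}$. We let $\tau_*$ run through the large powers of $2$. The corresponding intervals fill some interval $(0,\eps_0]$, and we let $\cE$ be the set of all values $\eps(\tau)$ in it with $\tau$ good. Summing a geometric series gives \eqref{eq:measure}.

\emph{Step 3: The filament.} Let $\tau$ be good and $\eps=\eps(\tau)$. Then $u=u_\la$ solves \eqref{eq:u}. By Proposition~\ref{prop:reduction} and Step~1 we obtain a smooth $2\pi\tau$-periodic solution $t\mapsto(f,q)\in\cP\times H$ of \eqref{eq:system} with $b_0=\be/\tau$. For every $\theta$ we have $(\tau\Om+i\be\pa_\si)u=\eta F+i\pa_\theta u\in H$, so $q(t)\in H^4$ by \eqref{eq:symbol}. Lemma~\ref{lem:system} shows that $\tilde\ga=\Xi_f(\eps y)$ satisfies $\pa_t\tilde\ga=Jk+bT$ for the metric $\eps^{-2}g$, where $b(t)=\be/\tau+2\al$.

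We know that $y\in C^\infty(\R,H^4)$. Applying $J$ to the identity $\dot y=Y$, see \eqref{eq:Y}, expresses $k$, and therefore $y''$, as a smooth function of $(t,y,y',\dot y)$. So $y\in C^\infty(\R,H^l)$ implies $y\in C^\infty(\R,H^{l+1})$, and $\tilde\ga$ is smooth. Now define
\[
 \ga^\eps(\eps^2t,\eps\si):=\tilde\ga\big(t,\si-a(t)\big),\qquad a(t):=\int_0^tb(t')\,dt' .
\]
This is a smooth solution of \eqref{VF}. Since $a(t+2\pi\tau)=a(t)+a(2\pi\tau)$, it is periodic with period
\[
 P_\eps=2\pi\tau\eps^2=2\pi\rho\eps=2\pi\eps+O(\eps^3).
\]

By \eqref{eq:ansatz}, \eqref{eq:Z} and \eqref{eq:u-small} we have $q=O(\eps^2)$, $z=O(\eps^2)$ and $\be=\be_0+O(\eps^2)$, uniformly in $\theta$. Lemma~\ref{lem:expansion} gives $y=y_\circ+O(\eps^2)$ in $H^4$, so the curves are embedded. It also gives $\psi=1+O(\eps^2)$, which completes the proof of \eqref{eq:period}, and $\al=O(\eps^3)$. Hence $a(\tau\theta)=\be_0\theta+O(\eps^2)$ for $0\le\theta\le2\pi$. Estimate \eqref{eq:position} now follows from
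\[
 f_0(\theta)\,y_\circ(\si-\be_0\theta)=\cos\si\,E_1(\theta)+\sin\si\,E_2(\theta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smoothing}]
We omit the index $\la$. Let $w\in\cB_\la$ and $A=dG(w)$.

\emph{Step 1: Off-diagonal decay.} The conjugate of $A$ by the translation through $\vp$ is $dG^\vp(w^\vp)$. Since $\|w\|_4\le r_0$, this is a $C^4$ function of $\vp$ with values in the bounded operators on $E^0$, and its derivatives are bounded by $C\eta_*$. The same holds for $A^\pm$. Under this conjugation the entry $A^\pm_{jj'}=(A^\pm\mathbf e_{j'})_j$ is multiplied by $e^{i(n\mp n')\vp}$. Differentiating four times we obtain
\[
 |n\mp n'|^4\,|A^\pm_{jj'}|\le C\eta_* .
\]
For $h$ in the range of $\pi$ define $A^\circ h:=\pi Ah-\sum_j\mu_jh_j\mathbf e_j$. The complex-linear part of $A^\circ$ has zero diagonal. By \eqref{eq:separation} all entries of both parts of $A^\circ$ are therefore bounded by $C\eta_*\max\{|m|,|m'|\}^{-4}$. A mode in $\cS_\la$ is determined by $m$, and the sum of $m^4\max\{|m|,|m'|\}^{-8}$ over all $m,m'$ is finite. The Cauchy--Schwarz inequality gives
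\begin{equation}\label{eq:off}
 \|m^2A^\circ h\|_0\le C\eta_*\|h\|_0 .
\end{equation}

\emph{Step 2: The Lipschitz bound.} The derivative of $\pi W$ at $w$ in a direction $h$ from the range of $\pi$ is
\[
 A^\circ h-\sum_j\big(d\mu_j(w)h\big)w_j\mathbf e_j .
\]
We have $|d\mu_j(w)h|\le C\eta_*\|h\|_0$, and $\|m^2w\|_0\le\|w\|_1\le r_0$ by \eqref{eq:n-m}. Using \eqref{eq:off} and integrating along a segment in the convex set $\cB_\la$, we obtain \eqref{eq:smooth2}.

\emph{Step 3: The higher norms.} Let $s\ge4$ and $w\in\cB_\la\cap E^s$. The chain rule for $\vp\mapsto G^\vp(w^\vp)$ gives
\[
 \pa_\theta^s\big(G(w)\big)=A\,\pa_\theta^sw+Y_s,
\]
where $Y_s$ is a finite linear combination of terms
\begin{equation}\label{eq:terms}
 \pa_\vp^a d^bG^\vp(w)\big|_{\vp=0}\big(\pa_\theta^{i_1}w,\dots,\pa_\theta^{i_b}w\big),\qquad a+i_1+\dots+i_b=s,\quad1\le i_l\le s-1 .
\end{equation}
The diagonal operator with entries $\mu_j$ commutes with $\pa_\theta$. Hence
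\[
 \pa_\theta^s\,\pi W(w)=A^\circ\pa_\theta^sw+\pi Y_s .
\]
On $\cS_\la$ we have $m^2\le|n|$. So \eqref{eq:off} yields, with $C_s$ independent of $\tau_*$ and $\la$,
\begin{equation}\label{eq:top}
 \|m^2\pi W(w)\|_s\le C_s\big(\eta_*\|w\|_s+\|Y_s\|_1\big).
\end{equation}
The translate of a term \eqref{eq:terms} is the same expression evaluated at $(\vp,w^\vp)$. It is of class $C^1$ in $\vp$, because $i_l\le s-1$. Thus $Y_s\in E^1$, and $\pa_\theta Y_s$ is a combination of terms of the same form with $a+i_1+\dots+i_b=s+1$ and $i_l\le s$. In each of them at most one $i_l$ equals $s$.

For $s=4$ only derivatives of $G^\vp$ of order at most five occur. Hence $\|Y_4\|_1\le C\eta_*$, and \eqref{eq:top} gives \eqref{eq:smooth1}. For $s\ge5$ the derivatives of $G^\vp$ at $\vp=0$ are continuous in $w\in E^0$, so they are bounded on the compact closure of $\cK$. As $\cK$ is bounded in $E^{s-1}$, it follows that $\|Y_s\|_1\le C'(1+\|w\|_s)$ on $\cK$. Now \eqref{eq:top} gives \eqref{eq:smooth3}.
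\end{proof}

\begin{thebibliography}{99}

\bibitem{Abraham} R. Abraham:
{\em Bumpy metrics.}
Proc. Sympos. Pure Math. {\bf 14}, Amer. Math. Soc., Providence 1970, 1--3.

\bibitem{AS} T. Alazard, C. Shao:
{\em KAM via standard fixed point theorems.}
arXiv:2312.13971.

\bibitem{Anosov} D. V. Anosov:
{\em On generic properties of closed geodesics.}
Math. USSR-Izv. {\bf 21} (1983), 1--29.

\bibitem{BCFR} M. Barros, J. L. Cabrerizo, M. Fern\'andez, A. Romero:
{\em Magnetic vortex filament flows.}
J. Math. Phys. {\bf 48} (2007), 082904.

\bibitem{BP} T. Bartsch, A. Pistoia:
{\em Periodic vortex dipoles near closed geodesics on Riemannian surfaces.}
arXiv:2611.12743.

\bibitem{BK} S. Boatto, J. Koiller:
{\em Vortices on closed surfaces.}
Fields Inst. Commun. {\bf 73}, Springer, New York 2015, 185--237.

\bibitem{Bourgain} J. Bourgain:
{\em Construction of periodic solutions of nonlinear wave equations in higher dimension.}
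Geom. Funct. Anal. {\bf 5} (1995), 629--639.

\bibitem{CI} A. Calini, T. Ivey:
{\em Finite-gap solutions of the vortex filament equation: genus one solutions and symmetric solutions.}
J. Nonlinear Sci. {\bf 15} (2005), 321--361.

\bibitem{CGY} W. Craig, C. Garc\'ia-Azpeitia, C.-R. Yang:
{\em Standing waves in near-parallel vortex filaments.}
Comm. Math. Phys. {\bf 350} (2017), 175--203.

\bibitem{CW} W. Craig, C. E. Wayne:
{\em Newton's method and periodic solutions of nonlinear wave equations.}
Comm. Pure Appl. Math. {\bf 46} (1993), 1409--1498.

\bibitem{DaRios} L. S. Da Rios:
{\em Sul moto d'un liquido indefinito con un filetto vorticoso di forma qualunque.}
Rend. Circ. Mat. Palermo {\bf 22} (1906), 117--135.

\bibitem{Delort} J.-M. Delort:
{\em Periodic solutions of nonlinear Schr\"odinger equations: a paradifferential approach.}
Anal. PDE {\bf 4} (2011), 639--676.

\bibitem{dPJMW} M. del Pino, R. Juneman, M. Musso, J. Wei:
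{\em On the vortex filament conjecture for the Gross--Pitaevskii equation.}
arXiv:2609.13078.

\bibitem{DGK} T. D. Drivas, D. Glukhovskiy, B. Khesin:
{\em Singular vortex pairs follow magnetic geodesics.}
Int. Math. Res. Not. IMRN {\bf 2024}, no.~14, 10880--10894.

\bibitem{GHH} C. Garc\'ia, Z. Hassainia, T. Hmidi:
{\em Time-periodic leapfrogging vortex rings in the 3D Euler equations.}
arXiv:2603.21644.

\bibitem{GMP} G. Gentile, V. Mastropietro, M. Procesi:
{\em Periodic solutions for completely resonant nonlinear wave equations with Dirichlet boundary conditions.}
Comm. Math. Phys. {\bf 256} (2005), 437--490.

\bibitem{Gustafsson} B. Gustafsson:
{\em Vortex pairs and dipoles on closed surfaces.}
J. Nonlinear Sci. {\bf 32} (2022), Paper No.~62.

\bibitem{Hasimoto} H. Hasimoto:
{\em A soliton on a vortex filament.}
J. Fluid Mech. {\bf 51} (1972), 477--485.

\bibitem{Kida} S. Kida:
{\em A vortex filament moving without change of form.}
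J. Fluid Mech. {\bf 112} (1981), 397--409.

\bibitem{Kimura} Y. Kimura:
{\em Vortex motion on surfaces with constant curvature.}
Proc. R. Soc. Lond. A {\bf 455} (1999), 245--259.

\bibitem{Koiso1} N. Koiso:
{\em The vortex filament equation and a semilinear Schr\"odinger equation in a Hermitian symmetric space.}
Osaka J. Math. {\bf 34} (1997), 199--214.

\bibitem{Koiso2} N. Koiso:
{\em Vortex filament equation in a Riemannian manifold.}
Tohoku Math. J. (2) {\bf 55} (2003), 311--320.

\bibitem{LF} L. A. Lyusternik, A. I. Fet:
{\em Variational problems on closed manifolds.}
Dokl. Akad. Nauk SSSR {\bf 81} (1951), 17--18.

\bibitem{MW} J. Marsden, A. Weinstein:
{\em Coadjoint orbits, vortices, and Clebsch variables for incompressible fluids.}
Phys. D {\bf 7} (1983), 305--323.

\bibitem{Molitor} M. Molitor:
{\em Generalization of Hasimoto's transformation.}
arXiv:1204.5324.

\bibitem{SSW} C. Song, X. Sun, Y. Wang:
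{\em Geometric solitons of Hamiltonian flows on manifolds.}
arXiv:1212.3934.

\bibitem{Ye} R. Ye:
{\em Foliation by constant mean curvature spheres.}
Pacific J. Math. {\bf 147} (1991), 381--396.

\end{thebibliography}
\end{document}
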